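\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Strong edge-coloring of 2-degenerate graphs and of graphs with maximum average degree at most 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em strong chromatic index} $\chi'_s(G)$ is the least number of induced matchings that partition $E(G)$. We write $\Delta$ for the maximum degree of $G$ and $mad(G)$ for its maximum average degree.

Chang and Narayanan proved that $\chi'_s(G)\le 10\Delta-10$ when $G$ is 2-degenerate. A series of papers lowered the coefficient of $\Delta$ to 5, while the best known examples need $4\Delta-4$ colors.

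In this paper, we determine the optimal coefficient by proving that every 2-degenerate graph satisfies $\chi'_s(G)\le 4\Delta+135$. We also prove that $\chi'_s(G)\le 5\Delta+136$ if $mad(G)<4$, and that $\chi'_s(G)\le 6\Delta+137$ if $mad(G)\le 4$. All three bounds are tight up to the additive constant. In addition, for $k$-degenerate graphs with $k\ge3$, we lower the known coefficient from $4k-2$ to $3k-1$, and we show that it cannot be lowered to $2k$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and multigraphs have no loops. Two distinct edges of a graph $G$ {\em conflict} if they have a common end or are joined by an edge. A {\em strong edge-coloring} gives different colors to any two conflicting edges, and the {\em strong chromatic index} $\chi'_s(G)$ is the least number of colors in such a coloring. Thus $\chi'_s(G)$ is the chromatic number of the square of the line graph of $G$.

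A graph is {\em $k$-degenerate} if its vertices can be ordered so that each has at most $k$ earlier neighbors. For $A\subset V(G)$, let $\|A\|$ be the number of edges of $G[A]$. The {\em maximum average degree} $mad(G)$ is the largest value of $2\|A\|/|A|$ over nonempty sets $A$. We write $\Delta$ for $\Delta(G)$.

Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that $\chi'_s(G)\le\frac54\Delta^2$ for every graph $G$. See \cite{RWang} for recent progress, and \cite{LYZ} for bipartite graphs. For sparse graphs the strong chromatic index is linear in $\Delta$, and the main question is the coefficient. Faudree, Schelp, Gy\'arf\'as and Tuza \cite{FSGT} proved the bound $4\Delta+4$ for planar graphs, and found planar graphs that need $4\Delta-4$ colors. Their examples are also 2-degenerate.

For 2-degenerate graphs, Chang and Narayanan \cite{CN} proved the bound $10\Delta-10$, which Luo and Yu \cite{LY} improved to $8\Delta-4$. Bounds for all $k$ were given by D\k{e}bski, Grytczuk and \'Sleszy\'nska-Nowak \cite{DGS}, by Yu \cite{Yu}, and by Wang \cite{TWang}. The last of these is $(4k-2)\Delta-2k^2+1$, which equals $6\Delta-7$ when $k=2$. Choi, Kim, Kostochka and Raspaud then obtained the following.

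\begin{theorem}[\cite{CKKR}]
Every 2-degenerate graph $G$ satisfies $\chi'_s(G)\le5\Delta+1$.
\end{theorem}

Yu and Yu \cite{YY} sharpened this to $5\Delta-\Delta^{1/2-\epsilon}+2$ for fixed $\epsilon>0$ and large $\Delta$. To our knowledge, the coefficient 5 has not been improved. Let $s_k$ be the infimum of the numbers $s$ such that $\chi'_s(G)\le s\Delta+O(1)$ for all $k$-degenerate graphs. The results above give $4\le s_2\le5$ and leave the following problem open.

\begin{problem}\label{prob}\rm
What is the optimal coefficient $s_2$ for 2-degenerate graphs?
\end{problem}

Our main theorem solves Problem \ref{prob} by showing that $s_2=4$.

\begin{theorem}\label{main}
Every 2-degenerate graph $G$ satisfies $\chi'_s(G)\le4\Delta+135$.
\end{theorem}

It was also proved in \cite{CKKR} that $\chi'_s(G)\le3\Delta$ if $mad(G)<3$ and $\Delta\ge7$. We determine the coefficient from there up to $mad(G)=4$.

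\begin{theorem}\label{madthm}
Let $G$ be a graph.
\begin{itemize}
\item[(i)] If $mad(G)<4$, then $\chi'_s(G)\le5\Delta+136$.
\item[(ii)] If $mad(G)\le4$, then $\chi'_s(G)\le6\Delta+137$.
\end{itemize}
For every $\Delta\ge4$, some graph in (i) needs $5\Delta-8$ colors, and some graph in (ii) needs $6\Delta-12$ colors.
\end{theorem}

For $mad(G)<4-\frac1c$ with $c\ge2$ fixed, we will see that the optimal coefficient is 4. So the coefficient jumps twice at the value 4.

Our starting point is the idea with which Kim and Park \cite{KP} disproved Charpentier's conjectures on coloring squares. Adding a vertex of degree at most $k$ never lowers the potential $k|A|-\|A\|$. Hence any number of such vertices, which we call {\em connectors}, can be used to bring a fixed set of vertices close together while the graph stays sparse.

We use this idea in both directions. Our lower bounds attach connectors to a small core. For the upper bounds, we orient $G$ so that every vertex becomes a connector between at most two other vertices. The connectors form a multigraph, which we split into paths and cycles. The problem then reduces to coloring the vertices of $G$ after adding disjoint paths with at most three vertices. A recoloring argument removes the remaining conflicts with a constant number of extra colors.

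For larger $k$ we improve the bound $s_k\le4k-2$, but we do not determine $s_k$. The values $s_1=2$ and $s_2=4$ suggest that $s_k=2k$, and this turns out to be false.

\begin{theorem}\label{generalk}
For every integer $k\ge3$, we have $2k+\frac14\lfloor k/3\rfloor\le s_k\le3k-1$.
\end{theorem}

\begin{remark}\rm
Splitting the edges into about $\Delta$ layers, each with its own small palette, is an idea from \cite{FSGT}, where the layers are matchings. If $mad(G)\le4$, then any $m$ edges of a matching form at most $3m$ conflicting pairs, and fewer if $mad(G)<4$. So that method gives $6(\Delta+1)$ and $7(\Delta+1)$ in the two cases of Theorem \ref{madthm}. We save one color per layer by placing the two edges of a connector in the same layer whenever possible. Layers other than matchings have been used for bipartite graphs in \cite{HYZ,LYZ}. Bipartite graphs with degrees at most 2 on one side were treated by Nakprasit \cite{Nak}.
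\end{remark}

In Section \ref{sec-con}, we construct the graphs showing that Theorems \ref{main} and \ref{madthm} are tight. The upper bounds are proved in Section \ref{sec-main}. Section \ref{sec-rem} treats graphs with $mad(G)<4-\frac1c$, and Theorem \ref{generalk} is proved in the Appendix.

\section{Construction}\label{sec-con}

\begin{construction}\label{con}\rm
Let $K$ be a complete multipartite graph, and let $\Delta\ge|V(K)|-1$ or, more generally, let $\Delta$ be at least $\Delta(K)$ and at least the size of each part. For each part $S$ of $K$, add new vertices with neighborhood $S$ until the vertices of $S$ have degree $\Delta$. Call the resulting graph $G(K,\Delta)$. Its maximum degree is $\Delta$.
\end{construction}

The graph $G(K_{2,2},\Delta)$ is the example of \cite{FSGT}, and the case where $K$ is complete appears in \cite{CKKR}.

\begin{claim}\label{clique}
$\chi'_s(G(K,\Delta))=|V(K)|\Delta-|E(K)|$.
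\end{claim}
\begin{proof}
Every edge has an end in $K$, so the right side is the number of edges. Two vertices of $K$ are either adjacent or have the same neighborhood. Hence any two edges conflict.
\end{proof}

As in \cite{KP}, we measure sparseness by the potential
\[\rho(A)=2|A|-\|A\|.\]
We have $mad(G)\le4$ exactly when $\rho(A)\ge0$ for all $A$, and $mad(G)<4$ exactly when $\rho(A)\ge1$ for all nonempty $A$. Since $G$ is simple,
\begin{equation}\label{small}
\rho(A)\ge2\qquad\text{whenever }1\le|A|\le4.
\end{equation}

Suppose that the parts of $K$ have size at most 2. Then the new vertices have degree at most 2, so $\rho(A)\ge\rho(A\cap V(K))$. If $A$ misses $V(K)$, then $\rho(A)=2|A|$. Thus it is enough to examine subsets of $V(K)$. For $\Delta\ge4$, Claim \ref{clique} gives the following.
\begin{itemize}
\item $G(K_{2,2},\Delta)$ is 2-degenerate and needs $4\Delta-4$ colors.
\item $G(K_{2,2,1},\Delta)$ needs $5\Delta-8$ colors. It has $mad<4$, by \eqref{small} and the equality $\rho(V(K))=10-8=2$.
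\item $G(K_{2,2,2},\Delta)$ needs $6\Delta-12$ colors. It has $mad\le4$, since $K_{2,2,2}$ is 4-regular.
\end{itemize}

\section{Proofs of Theorems \ref{main} and \ref{madthm}}\label{sec-main}

We use three known results. The third is needed only for Theorem \ref{madthm}(i).

\begin{theorem}[Hakimi \cite{Hak}]\label{hakimi}
A multigraph has an orientation with all indegrees at most $k$ if and only if every vertex set $A$ spans at most $k|A|$ edges.
\end{theorem}

\begin{theorem}[Petersen \cite{Pet}]\label{petersen}
A multigraph of maximum degree at most $2r$ is the union of $r$ edge-disjoint subgraphs of maximum degree at most 2.
\end{theorem}

\begin{theorem}[Kostochka and Yancey \cite{KY}]\label{ky}
Suppose that a graph on $n$ vertices is not 5-colorable, but all its proper subgraphs are. Then it has at least $(14n-9)/5$ edges.
\end{theorem}

\begin{definition}\rm
Fix an orientation of $G$, and let $e=ab$ be an arc from $a$ to $b$. We call $a$ a {\em parent} of $b$, and $b$ a {\em child} of $a$. We say that $a$ {\em owns} $e$ and that $e$ {\em enters} its {\em head} $b$. A parent of $b$ other than $a$ is a {\em partner} of $e$.
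\end{definition}

\begin{lemma}\label{types}
If arcs $e=ab$ and $e'=a'b'$ conflict, then, after possibly exchanging $e$ and $e'$, one of the following holds.
\begin{itemize}
\item[\rm(C1)] $a$ and $a'$ are equal or adjacent.
\item[\rm(C2)] $a'$ is a partner of $e$.
\item[\rm(C3)] $b'$ is a parent of $a$.
\item[\rm(C4)] $b'$ is a partner of $e$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that (C1) fails. Then $a\ne a'$, $a\ne b'$ and $a'\ne b$. If $b=b'$, then (C2) holds. If $b$ and $b'$ are adjacent, we may assume that $b'$ is a parent of $b$, and (C4) holds. Otherwise, by symmetry, $a'$ is adjacent to $b$. If $a'$ is a parent of $b$, then (C2) holds. If $b$ is a parent of $a'$, then (C3) holds with $e$ and $e'$ exchanged.
\end{proof}

\begin{lemma}\label{leftover}
Suppose that every vertex has at most $k$ parents. Let $F$ be a set of arcs of which each vertex owns at most $L$. Then $F$ can be colored with $L+2(2k-1)(L+k)$ colors so that arcs that conflict in $G$ have different colors. For $k=2$, this number is $7L+12$.
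\end{lemma}
\begin{proof}
Let $F'\subset F$ be nonempty. At most $(L-1)|F'|/2$ pairs in $F'$ have a common owner. For an arc $e=ab$, let $S(e)$ consist of the parents of $a$ and the partners of $e$, so $|S(e)|\le2k-1$. By Lemma \ref{types}, every other conflicting pair can be written as $\{e,e'\}$, where $e'$ is owned by or enters a vertex of $S(e)$. There are at most $(2k-1)(L+k)|F'|$ such pairs.

Hence some arc of $F'$ conflicts with at most $L-1+2(2k-1)(L+k)$ arcs of $F'$. Since $F'$ was arbitrary, we can color $F$ greedily.
\end{proof}

For the rest of this section, every vertex has at most two parents. Thus an arc has at most one partner. The next lemma shows that (C3) and (C4) cost only a constant number of colors.

\begin{lemma}\label{repair}
Suppose that the arcs have a coloring $f$ with $T$ colors such that
\begin{itemize}
\item[(i)] distinct arcs related by {\rm(C1)} or {\rm(C2)} have different colors;
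\item[(ii)] for each vertex $v$, each color appears on at most two arcs with partner $v$.
\end{itemize}
Then $\chi'_s(G)\le T+131$.
\end{lemma}
\begin{proof}
Every induced subgraph has average outdegree at most 2. So we can order the vertices so that each has at most two earlier children, by repeatedly placing last a vertex of outdegree at most 2. The head of an arc with partner $b$ is a child of $b$, and each child of $b$ is the head of at most one such arc. Hence at most two arcs with partner $b$ have their heads before $b$.

Take five new {\em dummy} colors. Give each vertex its own {\em pool}, initially consisting of these five colors. Process each arc once, in the order of the heads, by the following rule.

\medskip
\noindent{\bf Recoloring Rule.} Let $e=ab$. Do nothing unless $e$ has a partner $v$ and some arc entering $v$ currently has color $f(e)$. In that case, choose a color $\gamma$ from the pool of $a$ that currently appears
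\begin{itemize}
\item on no arc entering $v$, and
\item on no arc with partner $b$ whose head is before $b$.
\end{itemize}
Recolor $e$ with $\gamma$, and replace $\gamma$ by $f(e)$ in the pool of $a$.
\medskip

Let $C(a)$ be the set of $f$-colors of the arcs owned by $a$. At all times, the colors of these arcs and the five colors in the pool of $a$ are distinct, and each is a dummy color or belongs to $C(a)$. The rule excludes at most four colors, so $\gamma$ always exists. Let $g$ be the final coloring.

First, $g$ gives different colors to arcs related by (C4). Indeed, let $e=ab$ have partner $v$, and let $e'$ enter $v$. Just after $e$ is processed, the two arcs have different colors, and $e$ does not change again. If $e'$ is recolored later, then $b$ is before $v$. So the second condition of the rule, applied to $e'$, excludes $g(e)$.

Next, for each vertex $v$, at most eight arcs with partner $v$ are recolored. Indeed, at most two arcs enter $v$, and each carries at most two colors during the process. The $f$-color of a recolored arc with partner $v$ is one of these at most four colors. The assertion now follows from (ii).

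Let $F$ be the set of arcs $e=ab$ such that
\begin{itemize}
\item[(a)] $g(e)$ is a dummy color, or
\item[(b)] $g(e)$ is the $g$-color of an arc entering a parent of $a$, or
\item[(c)] $g(e)$ is the $g$-color of a recolored arc with partner $a$.
\end{itemize}
The arcs owned by $a$ have distinct $g$-colors, so $a$ owns at most $5+4+8=17$ arcs of $F$. By Lemma \ref{leftover}, we can color $F$ with $7\cdot17+12=131$ new colors.

It remains to show that $g(e)\ne g(e')$ for conflicting arcs $e=ab$ and $e'=a'b'$ outside $F$. By (a), we have $g(e)\in C(a)$ and $g(e')\in C(a')$. We go through the cases of Lemma \ref{types}.

In case (C1), either $a=a'$ and the colors are distinct, or $C(a)\cap C(a')=\emptyset$ by (i). In case (C2), if $e$ was not recolored, then $g(e)=f(e)\notin C(a')$ by (i). If $e$ was recolored, then $g(e')\ne g(e)$ because $e'$ does not satisfy (c). In case (C3), the colors differ because $e$ does not satisfy (b). Case (C4) was treated above.
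\end{proof}

We now construct the coloring $f$.

\begin{construction}\label{layers}\rm
Define a multigraph $M$, whose vertex set contains $V(G)$, as follows. For each vertex $b$ with two parents, join these parents by an edge $m_b$. For each vertex $b$ with exactly one parent, join this parent to a new leaf by an edge $m_b$. We identify the arc $ab$ with the incidence $(a,m_b)$.

The degree in $M$ of a vertex of $G$ is its number of children, so $\Delta(M)\le\Delta$. By Theorem \ref{petersen}, $M$ splits into $\lceil\Delta/2\rceil$ subgraphs of maximum degree at most 2. Let $Q$ be one of them. Its components are paths and cycles, and a cycle may have length 2. We label the incidences of $Q$ with 1 and 2.

On a path or an even cycle, label the edges alternately, and give both incidences of an edge the label of that edge. On each odd cycle, choose a {\em special} edge, and write the cycle as $v_0v_1\cdots v_{2s}$ with special edge $v_{2s}v_0$. Label the path $v_0v_1\cdots v_{2s}$ by $1,2,\ldots,1,2$ as before. Give the special edge label 2 at $v_0$ and label 1 at $v_{2s}$. Then no vertex has two incidences with the same label.

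For $i\in\{1,2\}$, let $Q_i$ consist of the edges of $Q$ that have both ends in $V(G)$ and have an incidence labeled $i$. Let $G+Q_i$ be the simple graph obtained by adding these edges to $G$.
\end{construction}

We record two observations.
\begin{itemize}
\item Each component of $Q_i$ is a path with at most three vertices. So a vertex set $A$ spans at most $\frac23|A|$ edges of $Q_i$.
\item A component of $Q_i$ with three vertices consists of an end of a special edge, which is its center, and the two neighbors of that end on its cycle.
\end{itemize}

\begin{lemma}\label{reduce}
Suppose that for each $Q$ the special edges can be chosen so that $G+Q_1$ and $G+Q_2$ are $t$-colorable. Then $\chi'_s(G)\le t(\Delta+1)+131$.
\end{lemma}
\begin{proof}
For each pair $(Q,i)$, the arcs that are incidences of $Q$ with label $i$ form a {\em layer}. There are $2\lceil\Delta/2\rceil\le\Delta+1$ layers, and they partition the arcs. Give each layer its own $t$ colors, and use them to color the vertices of $G+Q_i$ properly. Let $f$ give each arc of the layer the color of its owner.

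Two arcs in one layer have distinct owners. If they are related by (C1), then their owners are adjacent in $G$. If they are related by (C2), then their owners are adjacent in $Q_i$. This gives condition (i) of Lemma \ref{repair}. The arcs of one layer with partner $v$ correspond to distinct edges of $Q$ at $v$, which gives condition (ii).
\end{proof}

To choose the special edges, we will declare some vertices of each odd cycle {\em bad}. If no two consecutive vertices are bad, then, as the cycle is odd, it has an edge with no bad end.

\begin{proof}[Proof of Theorem \ref{main}]
Order $V(G)$ so that each vertex has at most two earlier neighbors, and orient each edge from its earlier end to its later end. Call a vertex of an odd cycle of $Q$ bad if it is later than both of its neighbors on the cycle. Consecutive vertices cannot both be bad, so we can choose special edges with no bad ends.

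Then every vertex has at most one earlier neighbor in $Q_i$, and hence at most three in $G+Q_i$. So $G+Q_i$ is 4-colorable, and Lemma \ref{reduce} gives $\chi'_s(G)\le4\Delta+135$.
\end{proof}

For Theorem \ref{madthm}(i) we need one more lemma. Call a set $A$ of six vertices {\em tight} if the complement of $G[A]$ consists of two disjoint paths with three vertices each. In that case $\|A\|=11$ and $\rho(A)=1$.

\begin{lemma}\label{tight}
If $mad(G)<4$, then distinct tight sets are disjoint.
\end{lemma}
\begin{proof}
Any five vertices of a tight set contain one of its two paths, so they span at most eight edges. Together with \eqref{small}, this shows that every nonempty proper subset of a tight set has potential at least 2.

Suppose that distinct tight sets $A$ and $B$ meet. Since $\|A\cup B\|+\|A\cap B\|\ge\|A\|+\|B\|$, we have
\[\rho(A\cup B)\le\rho(A)+\rho(B)-\rho(A\cap B)\le1+1-2=0.\]
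This contradicts $mad(G)<4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{madthm}]
The lower bounds were proved in Section \ref{sec-con}. By Theorem \ref{hakimi}, $G$ has an orientation in which every vertex has at most two parents.

For (ii), choose the special edges arbitrarily. Any $n\ge1$ vertices span at most $2n+\frac23n<3n$ edges of $G+Q_i$. Hence $G+Q_i$ is 5-degenerate, and Lemma \ref{reduce} applies with $t=6$.

For (i), call a vertex $v$ of an odd cycle of $Q$ bad if some tight set $A$ contains $v$ and both of its neighbors on the cycle, and neither of these two vertices is adjacent to $v$ in $G$. Then $v$ is the center of a path in the complement of $G[A]$. A neighbor $w$ of $v$ on the cycle is an end of this path, so $w$ has only one nonneighbor in $A$. By Lemma \ref{tight}, $w$ lies in no other tight set, and so $w$ is not bad. Thus we can choose special edges with no bad ends.

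Suppose that $G+Q_i$ is not 5-colorable. Take a minimal subgraph $H$ that is not 5-colorable, and let $A=V(H)$ and $n=|A|$. By Theorem \ref{ky},
\begin{equation}\label{count}
\frac{14n-9}{5}\le|E(H)|\le\|A\|+|E(Q_i[A])|\le(2n-1)+\frac{2n}{3}.
\end{equation}
This gives $n\le6$. Hence $H=K_6$, and equality holds throughout \eqref{count}.

So $Q_i[A]$ has four edges and is the complement of $G[A]$. It must consist of two paths with three vertices each. Therefore $A$ is tight and the centers of these paths are bad. But each center is an end of a special edge, a contradiction. Thus Lemma \ref{reduce} applies with $t=5$.
\end{proof}

\section{Remark on graphs with $mad(G)<4-\frac1c$}\label{sec-rem}

When $mad(G)$ is bounded away from 4, a fixed core can carry only boundedly many connectors of degree 2. In this range, strong edge-coloring reduces to coloring the square $G^2$, in which vertices at distance 1 or 2 in $G$ are adjacent.

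\begin{claim}\label{below}
If $c$ is a positive integer and $mad(G)<4-\frac1c$, then $\chi'_s(G)\le4\chi(G^2)+28c+5$.
\end{claim}
\begin{proof}
Orient $G$ so that every vertex has at most two parents. Given a nonempty set $S\subset V(G)$, let $X$ be the set of vertices with two parents in $S$. Then $\|S\cup X\|\ge2|X|$, so
\[4|X|<\left(4-\frac1c\right)(|S|+|X|).\]
Hence $|X|<(4c-1)|S|$.

Apply Theorem \ref{hakimi} to the multigraph formed by the edges $m_b$, where $b$ has two parents. It lets us select one arc entering each such $b$ so that every vertex owns at most $4c-1$ selected arcs. By Lemma \ref{leftover}, the selected arcs can be colored with $28c+5$ colors.

The other arcs have distinct heads. Since $G$ is 3-degenerate, it has a proper 4-coloring $\phi$. Let $\psi$ be an optimal proper coloring of $G^2$, and color the arc $ab$ with $(\phi(a),\psi(b))$. If two such arcs conflict, then their owners are adjacent or their heads are at distance at most 2. In either case their colors differ.
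\end{proof}

Bonamy, L\'ev\^eque and Pinlou \cite{BLP} proved that $\chi(G^2)\le\Delta+O(c)$ whenever $mad(G)<4-\frac1c$. So Claim \ref{below} gives $\chi'_s(G)\le4\Delta+O(c)$. The coefficient is optimal for $c\ge2$, since $G(K_4,\Delta)$ has maximum average degree 3 and needs $4\Delta-6$ colors.

We have not tried to optimize the additive constants in this paper.

\begin{problem}\rm
Does every 2-degenerate graph with sufficiently large $\Delta$ satisfy $\chi'_s(G)\le4\Delta-4$? What is $s_k$ for $k\ge3$?
\end{problem}

\section*{Appendix: Proof of Theorem \ref{generalk}}

Fix $k\ge3$. The graphs $G(K_{k,k},\Delta)$ show that $s_k\ge2k$. To do better, we take two large sets of pairwise conflicting edges and link them by connectors of degree at most $k$.

\begin{construction}\rm
Let $r=\lfloor k/3\rfloor$ and $n\ge k$. The {\em core} consists of disjoint sets $Z,W,U,Y,W',P$ with
\[|Z|=|W|=|W'|=k,\qquad|U|=|P|=r,\qquad|Y|=k-r.\]
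Make $Z$ and $Y$ cliques. Join $W$ completely to $Z$, $U$ to $W$, $Y$ to $U$, $W'$ to $U\cup Y$, and $P$ to $W'$. Fix disjoint sets $Z_1,Z_2\subset Z$ of size $r$. Let $G$ be obtained by adding the following sets of connectors.
\begin{center}
\begin{tabular}{c|c|l}
set & size & neighborhood of each vertex\\\hline
$X_1$ & $n$ & $(Z\setminus Z_1)\cup U$\\
$X_2$ & $n$ & $(Z\setminus Z_2)\cup U$\\
$X_3$ & $n$ & $Z_1\cup Z_2\cup P$\\
$X_4$ & $n$ & $Y\cup P$\\
$X_5$ & $n$ & $Y$\\
$X_6$ & $2n$ & $W$\\
$X_7$ & $2n$ & $W'$
\end{tabular}
\end{center}
\end{construction}

The order $Z,W,U,Y,W',P$, followed by the connectors, shows that $G$ is $k$-degenerate. Every core vertex is adjacent to exactly $2n$ connectors, and $2n\le\Delta\le2n+3k$. So the next claim gives the lower bound in Theorem \ref{generalk}.

\begin{claim}
$\chi'_s(G)\ge\left(2k+\frac r4\right)\cdot2n$.
\end{claim}
\begin{proof}
Fix a strong edge-coloring. For a set $S$ of core vertices, let $C(S)$ be the set of colors on the edges from $S$ to connectors. Any two vertices of $Z\cup W$ are adjacent to each other or are adjacent to the same connectors. The same holds for $U\cup Y\cup W'$. Hence
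\[|C(Z\cup W)|=|C(U\cup Y\cup W')|=4kn.\]
Suppose that $4kn+s$ colors are used. Let $R$ and $R'$ be the complements of these two color sets, so $|R|=|R'|=s$. Let $D$ be the set of colors on the edges between $Z$ and $X_3$.

Each vertex of $U$ is adjacent to all of $W\cup X_1\cup X_2$, and the connectors adjacent to $Z$ lie in $X_1\cup X_2\cup X_3$. Therefore $C(U)\subset R\cup D$.

Now consider an edge $px$ with $p\in P$ and $x\in X_4$. The vertex $p$ is adjacent to all of $W'\cup X_3$, and $x$ is adjacent to all of $Y$. So the color of $px$ is not in $C(W')\cup D\cup C(Y)$. It therefore lies in
\[R'\cup(C(U)\setminus D)\subset R'\cup R.\]
The $rn$ edges between $P$ and $X_4$ pairwise conflict. Thus $2s\ge rn$, which proves the claim.
\end{proof}

\begin{claim}
Every $k$-degenerate graph $G$ satisfies $\chi'_s(G)\le(3k-1)\Delta+O_k(\Delta^{5/6})$.
\end{claim}
\begin{proof}
We may assume that $\Delta$ is large in terms of $k$. Order $V(G)$ so that each vertex has at most $k$ earlier neighbors, and orient each edge from its earlier end to its later end. Put
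\[t=\lceil\Delta^{1/3}\rceil,\qquad\ell=\lfloor\Delta/t+\sqrt\Delta\rfloor,\qquad L=\lfloor2(k^2+k)\Delta/t\rfloor.\]
Give the vertices independent uniform labels from $\{1,\ldots,t\}$. Call a vertex {\em spoiled} if it has the same label as one of its parents or grandparents. Let $B_a$ be the event that $a$ has more than $\ell$ children with a common label, or more than $L$ spoiled children.

The number of children of $a$ with a given label is stochastically dominated by $\mathrm{Bin}(\Delta,1/t)$. Given all earlier labels, a vertex is spoiled with probability at most $(k^2+k)/t$. So the number of spoiled children of $a$ is dominated by $\mathrm{Bin}(\Delta,(k^2+k)/t)$. By the Chernoff bound, a binomial variable with mean $\mu$ exceeds $\mu+\lambda$ with probability at most $\exp(-\lambda^2/(3\mu))$ when $0\le\lambda\le\mu$. Hence
\[\Pr(B_a)\le(t+1)\exp(-\Delta^{1/3}/3).\]
The event $B_a$ depends only on labels within distance 3 of $a$, so it is mutually independent of all but at most $\Delta^7$ other such events. By the Lov\'asz Local Lemma, there is a labeling for which no $B_a$ occurs.

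By Lemma \ref{leftover}, the arcs with spoiled heads can be colored with $O_k(\Delta^{2/3})$ colors. Let $F_j$ be the set of arcs whose heads are not spoiled and have label $j$. No two arcs of $F_j$ are related by (C3) or (C4), since one head would be a grandparent or a parent of the other.

Color $F_j$ greedily in the order of the owners. By Lemma \ref{types}, the earlier arcs that conflict with $e=ab$ are among the following:
\begin{itemize}
\item at most $\ell-1$ arcs owned by $a$;
\item at most $k\ell$ arcs owned by parents of $a$;
\item at most $(k-1)\ell$ arcs owned by partners of $e$;
\item at most $(k-1)\ell$ arcs with partner $a$, since their heads are children of $a$ with label $j$.
\end{itemize}
So $(3k-1)\ell$ colors suffice for $F_j$. We use a separate palette for each $j$. Since $t\ell\le\Delta+O(\Delta^{5/6})$, the claim follows. This completes the proof of Theorem \ref{generalk}.
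\end{proof}

\end{document}
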